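\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\let\emptyset\varnothing
\let\epsilon\varepsilon
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\AS}{\mathsf{AS}}
\newcommand{\LS}{\mathsf{LS}}
\newcommand{\Acc}{\mathsf{Acc}}
\newcommand{\Test}{\mathsf{Test}}
\newcommand{\Stay}{\mathsf{Stay}}
\newcommand{\Reach}{\mathsf{Reach}}
\newcommand{\last}{\mathsf{last}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\qwin}{q_{\mathsf{win}}}
\newcommand{\qlose}{q_{\mathsf{lose}}}
\newcommand{\Solve}{\textsc{Solve}}
\newcommand{\Examine}{\textsc{Examine}}
\newcommand{\myparagraph}[1]{\smallskip\noindent\textbf{#1}\ \ }

\title{The Value-1 Problem for Multiple-Environment MDPs\\ with Few States}
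\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A multiple-environment Markov decision process (MEMDP) is a finite family of MDPs with common states and actions, controlled by one strategy that is not told which member is running. Deciding whether a parity objective has value~$1$ is known to be PSPACE-complete, and polynomial for a fixed number of environments.

We show that the problem is also polynomial for a fixed number of states, however many actions and environments there are. With $n$ states, $m$ actions and a set $E$ of environments, it can be solved in time $\min(n!\,m^n,\,2^{\abs E})$ up to a polynomial factor. This answers a question of Chatterjee, Doyen, Raskin and Sankur. Under the Strong Exponential Time Hypothesis, none of the terms $n!$, $m^n$ and $2^{\abs E}$ can be replaced by a smaller constant power of itself. Almost-sure winning is also polynomial for a fixed number of states, but under the Exponential Time Hypothesis its dependence on $n$ is strictly worse. Approximating a value below~$1$ is NP-hard with three states.
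\end{abstract}

\section{Introduction}\label{sec:intro}

A Markov decision process (MDP) describes a system in which a controller picks actions and the next state is drawn at random~\cite{Put94,BK08}. When the transition function is only known to belong to a finite list of candidates, the system is a multiple-environment MDP (MEMDP)~\cite{RS14}. One candidate, the environment, is fixed at the start and hidden from the controller, who sees the states. A strategy is judged by its winning probability in the environment that is worst for it. The value is the supremum of this quantity over all strategies.

Three questions have been studied for parity objectives. The \emph{almost-sure} problem asks for a strategy that wins with probability~$1$ in every environment. The \emph{limit-sure} problem, or value-$1$ problem, asks whether the value is~$1$. The \emph{gap} problem asks for an approximation of the value.

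As an example, take a device with one hidden fault out of a long list, which has to be identified by tests. Each test gives a noisy reading and destroys the device under certain faults, so it can be used only after other tests have ruled those faults out. The model has a handful of states, but one action per test and one environment per fault. Such models raise the question whether a small state space makes the problems easier.

With two environments, both qualitative problems are polynomial~\cite{RS14}. With arbitrarily many, the almost-sure problem is PSPACE-complete~\cite{vdVJJ23,SVJ24}. Chatterjee, Doyen, Raskin and Sankur~\cite{CDRS25} proved that the limit-sure problem is PSPACE-complete too, and polynomial for a fixed number of environments. For $n$ states, $m$ actions and a set $E$ of environments, their time bound is $O(n^4m\abs{E}\,4^{\abs E})$. For almost-sure winning they also give a bound in which the exponential factor is $2^{2^{n^2m}}$, and they leave open whether limit-sure winning admits an exponent independent of $\abs E$~\cite[end of Section~4]{CDRS25}. Bordais and Raskin~\cite{BR26} have since lowered the complexity of the gap problem to EXPSPACE, and shown that the qualitative problems do not change if the environment is drawn from a prior with full support.

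We answer the open question with an exponent that depends on the number of states alone. Below, $\abs M$ is the size of the input and $H\le 3(n-1)!\,m^{n-1}$ is the number of histories from the initial state that repeat no state.
\begin{enumerate}[(a)]
\item Limit-sure parity can be decided in time $\min(H,2^{\abs E})\cdot\poly(\abs M)$, hence in polynomial time for a fixed number of states. It can also be decided in polynomial space and time $(nm+1)^{2n}\cdot\poly(\abs M)$. The algorithms work for every prefix-independent objective, given a solver for ordinary MDPs (Theorem~\ref{thm:ls}).
\item Under the Strong Exponential Time Hypothesis (SETH), the terms $H$ and $2^{\abs E}$ are optimal, and so is each of the factors $n!$ and $m^n$ (Theorem~\ref{thm:ls-lower}).
\item Almost-sure parity is also polynomial for a fixed number of states (Theorem~\ref{thm:as}). However, with two actions and under the Exponential Time Hypothesis (ETH), it cannot be decided in time $2^{o(n^2)}\cdot\poly(\abs M)$ (Theorem~\ref{thm:as-lower}), whereas $2^{O(n\log n)}\cdot\poly(\abs M)$ suffices for limit-sure parity.
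\item The gap problem is NP-hard with three states (Theorem~\ref{thm:gap}).
\end{enumerate}
Item~(c) reverses the usual order of difficulty. The limit-sure algorithm of~\cite{CDRS25} calls an almost-sure algorithm, and in partially observable MDPs almost-sure reachability is decidable~\cite{BGB12} while limit-sure reachability is not~\cite{GO10}.

The algorithms of~\cite{vdVJJ23,SVJ24,CDRS25} recurse on the set of environments that are still possible. Ours recurse on the set of visited states. A controller who comes back to a state knows at least as much as before, so a return can be counted as a win when checking that an action is harmless. Cutting plays at the first repetition is a classical device~\cite{EM79,AR17}. Here it is combined with learning by sampling, which goes back to~\cite{RS14,CDRS25}. A limit-sure controller can learn the distribution of a harmless action exactly, so what it learns \emph{partitions} the environments, and this keeps $\abs E$ out of the exponent. An almost-sure controller can only learn that a transition is present. The resulting sets of environments overlap, and our lower bound in~(c) exploits this.

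Two points are left open. We do not show that the product $n!\,m^n$ is optimal when $n$ and $m$ grow together, and our fastest algorithms use exponential space.

\section{Definitions}\label{sec:def}

\subsection{Multiple-Environment MDPs}

An \emph{MEMDP} is a tuple $M=\langle Q,(A_q)_{q\in Q},(\delta_e)_{e\in E}\rangle$. Here $Q$ is a finite set of states, $A_q$ is a nonempty subset of a finite set $A$ of actions, and $E$ is a finite set of environments. For each $e\in E$ and each \emph{pair} $(q,a)$ with $a\in A_q$, $\delta_e(q,a)$ is a probability distribution on $Q$. The MDP with transition function $\delta_e$ is denoted $M[e]$. We write $n=\abs Q$ and $m=\abs A$, $\nu$ for the least positive transition probability, and $\abs M$ for the size of the explicit description of $M$ with rational probabilities in binary.

A \emph{transition} of the pair $(s,a)$ is a triple $t=(s,a,s')$. It is \emph{possible} in $e$ if $\delta_e(s,a)(s')>0$. For $K\subseteq E$, let $K_t$ be the set of environments of $K$ in which $t$ is possible. The transition $t$ is \emph{common} to $K$ if $K_t=K$. We write $K/(s,a)$ for the partition of $K$ according to the distribution $\delta_e(s,a)$. The pair $(s,a)$ is \emph{uniform} on $K$ if this partition has a single block.

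\myparagraph{Histories and Strategies}
A \emph{run} is an infinite sequence $q_0a_0q_1a_1\ldots$ with $a_i\in A_{q_i}$. A \emph{history} $\rho$ is a finite prefix of a run that ends in a state $\last(\rho)$. It is possible in $e$ if all its transitions are. It is \emph{simple} if it is possible in some environment and repeats no state. A \emph{strategy} $\sigma$ maps each history $\rho$ to a distribution on $A_{\last(\rho)}$. It induces a probability measure $\pr^\sigma_q(M[e],\cdot)$ on the runs from~$q$.

\myparagraph{Objectives}
An \emph{objective} $\varphi$ is a Borel set of runs. We assume throughout that $\varphi$ is \emph{prefix-independent}: adding or removing a finite prefix does not affect membership. A \emph{parity} objective assigns an integer priority to each state and requires the least priority seen infinitely often to be even. For $V\subseteq Q$, $\Reach(V)$ is the set of runs that visit $V$. All our lower bounds use two absorbing states $\qwin,\qlose$ and the objective $\Reach(\{\qwin\})$, which can then be expressed as a parity objective.

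\subsection{Winning Regions and Decision Problems}

Let $\varphi_V=\varphi\cup\Reach(V)$. For $K\subseteq E$ and $V\subseteq Q$, define
\begin{align*}
\AS(K,V)&=\{q\mid \exists\sigma\ \forall e\in K:\ \pr^\sigma_q(M[e],\varphi_V)=1\},\\
\LS(K,V)&=\{q\mid \forall\epsilon>0\ \exists\sigma\ \forall e\in K:\ \pr^\sigma_q(M[e],\varphi_V)\ge1-\epsilon\}.
\end{align*}
Both sets contain $V$, and both equal $Q$ when $K=\emptyset$. They are \emph{monotone}: they can only grow when $K$ shrinks or $V$ grows. The almost-sure and limit-sure problems ask whether a given state $q_0$ lies in $\AS(E,\emptyset)$ and in $\LS(E,\emptyset)$, respectively.

An \emph{instance} is a triple $(q,K,V)$ with $K\ne\emptyset$ and $q\notin V$. Whenever an instance is fixed, we write $U=V\cup\{q\}$.

\myparagraph{Single environments}
For a set $R$ of pairs, let $\Stay(R,V)$ be the set of runs in which every pair played before the first visit to $V$ belongs to $R$. If $V$ is never visited, this applies to all pairs of the run. Define the predicate
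\[
\Test(e,q,V,R):\qquad \sup_\sigma\ \pr^\sigma_q\big(M[e],\varphi_V\cap\Stay(R,V)\big)=1 .
\]
This is a value-$1$ question about an ordinary MDP, obtained from $M[e]$ by making the states of $V$ winning and absorbing, and redirecting the other pairs outside $R$ to a losing absorbing state. For parity objectives it is decidable in polynomial time, and when it holds, a pure memoryless strategy achieves probability~$1$~\cite{CY95,dA97,BK08}.

\myparagraph{Hypotheses}
Let $N$ denote the number of variables of a formula. ETH states that for some $\eta>0$, 3-SAT cannot be solved in time $O(2^{\eta N})$. SETH states that for every $\eta>0$ there is $k$ such that $k$-SAT cannot be solved in time $O(2^{(1-\eta)N})$~\cite{IP01}. We assume that clauses are nonempty and distinct, so a $k$-CNF formula has at most $(2N)^k$ of them. Running times refer to random-access machines, and logarithms are binary.

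\section{Almost-Sure Winning}\label{sec:as}

This section introduces the recursion on visited states, and then shows that for almost-sure winning it cannot be made as fast as the algorithm of Section~\ref{sec:ls}. Here $\varphi$ is a parity objective.

\subsection{Characterization and Algorithm}

Fix an instance $(q,K,V)$. In this section, a pair $(s,a)$ is \emph{safe for} $C\subseteq K$ if $s'\in\AS(C_t,U)$ for each of its transitions $t=(s,a,s')$. It is then safe for all subsets of $C$. Note that the definition uses $U$, so a return to $q$ counts as a win.

For $e\in K$ and a set $R$ of pairs, let $K(e,R)$ be the set of all $f\in K$ such that every transition of a pair of $R$ that is possible in $e$ is also possible in $f$. We build a set $R_e$ as follows. Start with $R=\emptyset$. As long as possible, add a new pair $(s,a)$ such that
\begin{itemize}
\item $s\notin V$, and $s$ is reachable from $q$ in $M[e]$ using only pairs of $R$, and
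\item $(s,a)$ is safe for $K(e,R)$.
\end{itemize}
Let $R_e$ be the final set.

\begin{lemma}\label{lem:as}
We have $q\in\AS(K,V)$ if and only if $\Test(e,q,V,R_e)$ holds for all $e\in K$.
\end{lemma}

\begin{proof}
Let $\sigma$ witness $q\in\AS(K,V)$. Fix $e\in K$ and let $C=K(e,R_e)$. Consider a history $\rho$ from $q$ that avoids $V$, uses only pairs of $R_e$, and has positive probability under $\sigma$ in $M[e]$. It has positive probability in every environment of $C$. Let $\sigma(\rho)(a)>0$. For each transition $t=(\last(\rho),a,s')$, the continuation of $\sigma$ after $\rho as'$ must win $\varphi_V$ with probability~$1$ in all environments of $C_t$. So $(\last(\rho),a)$ is safe for $C$, and it belongs to $R_e$ by maximality. Hence $\sigma$ satisfies $\varphi_V\cap\Stay(R_e,V)$ with probability~$1$ in $M[e]$.

Conversely, assume that all the tests hold. We show $q\in\AS(C,V)$ for all $C\subseteq K$ by induction on $\abs C$, the case $C=\emptyset$ being trivial. Call a transition $t$ \emph{revealing} if $C_t\ne C$. After a transition $t$ of a pair that is safe for $C$, the controller can \emph{recover}: it follows a strategy that wins $\varphi_U$ almost surely in $C_t$, until $q$ is visited. With probability~$1$, either $q$ is visited or $\varphi_V$ holds. If $t$ is revealing, the controller can then switch at $q$ to the strategy for $C_t$ given by induction. Thus it wins almost surely after any revealing transition of a pair that is safe for~$C$.

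\emph{Case 1: $C\subseteq K(e,R_e)$ for some $e\in C$.} Then all pairs of $R_e$ are safe for $C$. Let $\tau$ be a pure memoryless strategy witnessing $\Test(e,q,V,R_e)$. Play $\tau$ until $V$ is visited or a transition that is impossible in $e$ occurs. Up to that point only pairs of $R_e$ are played. A transition that is impossible in $e$ is revealing, so both events lead to a win.

Consider, in an environment $f\in C$, the runs on which neither event occurs. Almost surely, if a pair is played infinitely often, then each of its transitions that is possible in $f$ is taken infinitely often. These include the transitions possible in $e$. Hence the states visited infinitely often form a bottom strongly connected component of the Markov chain induced by $\tau$ in $M[e]$, which is reachable from $q$ without visiting $V$. Its least priority is even by the choice of $\tau$.

\emph{Case 2: $C\not\subseteq K(e,R_e)$ for all $e\in C$.} For $e\in C$, consider the pair whose addition first destroyed the inclusion $C\subseteq K(e,R)$. This pair and all earlier ones are safe for $C$, and it has a revealing transition that is possible in $e$. So there is a history $\rho_e$ from $q$ that is possible in $e$, uses only pairs safe for $C$, and ends with a revealing transition.

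Play in rounds that cycle through the environments of $C$. In the round for $e$, play the actions of $\rho_e$ until a revealing transition occurs or the run deviates from $\rho_e$. After a revealing transition, win as above. Otherwise recover, and start the next round if $q$ is visited. In environment $f\in C$, each round for $f$ produces a revealing transition with a fixed positive probability. So almost surely there is a last round, and $\varphi_V$ holds.
\end{proof}

\begin{theorem}\label{thm:as}
The almost-sure problem for parity objectives can be solved in polynomial space and time $(nm\abs E)^{O(n)}\cdot\poly(\abs M)$, hence in polynomial time for a fixed number of states. It can also be solved in time $2^{O(n^2m)}\cdot\poly(\abs M)$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:as} recursively. Computing all the sets $R_e$ takes at most $\abs E(nm+1)n^2m$ queries of the form $s'\in\AS(C,U)$. As $U$ is strictly larger than $V$, the recursion has depth at most $n$. This gives the first bound. Every set of environments in a query is an intersection of sets $E_t$, and there are at most $n^2m$ transitions. So there are at most $n\,2^n\,2^{n^2m}$ distinct queries, and storing their answers gives the second bound.
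\end{proof}

\subsection{Lower Bounds}\label{sec:as-lower}

The following gadget, which we call a \emph{selector}, lets the controller name one of $m^d$ options using only $d$ states. It is used again in Section~\ref{sec:ls-lower}. Each environment has at most one \emph{index} $w\in A^d$. The states are $y_1,\dots,y_d$, and $y_{d+1}$ stands for $\qlose$. In an environment of index $w$, the action $w_j$ leads from $y_j$ to $y_{j+1}$. In every other case the successor is $\qwin$. Two properties are immediate.
\begin{itemize}
\item Playing the word $w$ from $y_1$ wins in all environments except those of index $w$.
\item For every strategy and every history ending in $y_1$, there is a word $w$ such that the strategy then loses with probability at least $m^{-d}$ in the environments of index $w$. To obtain $w$, take a most likely action at each $y_j$ in turn.
\end{itemize}

\begin{theorem}\label{thm:as-lower}
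Under ETH, almost-sure reachability in MEMDPs cannot be decided
\begin{enumerate}[(1)]
\item in time $2^{o(n^2)}\cdot\poly(\abs M)$, even for $m=2$, or
\item in time $m^{f(n)}\cdot\abs M^{o(n)}$, for any function $f$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\psi$ be a 3-CNF formula and $g$ a constant. After padding, its $N$ variables form $g$ blocks of $b$ variables. Take $m\ge2$ and $r$ with $r^2m\ge2b$, and $d$ such that $m^d$ is at least the number of clauses. Assign a clause $c_w$ to each word $w\in A^d$ so that every clause is used.

For each block $i$ there is a \emph{room} with states $x_i$, $u_{i,1},\dots,u_{i,r}$ and $v_{i,1},\dots,v_{i,r}$. The initial state is $x_1$. At $x_i$, one action leads to $x_{i+1}$, where $x_{g+1}$ is the state $y_1$ of a selector. The other actions lead to a uniformly chosen $u_{i,j}$. From $v_{i,j}$, all actions lead to $x_i$. Each of the $2b$ literals of block $i$ is assigned its own transition $(u_{i,j},a,v_{i,j'})$, called its \emph{marker}.

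An environment is given by a set of literals, whose markers it \emph{enables}. Its distribution at $(u_{i,j},a)$ is uniform over $x_i$ and the targets of the enabled markers of this pair. There are two kinds of environments.
\begin{itemize}
\item For each block $i$ and each assignment $\alpha$ of that block, the environment $(i,\alpha)$ enables the literals of block $i$ that are true under $\alpha$, and all literals of the other blocks. It has no index.
\item For each $w\in A^d$ and each literal $\lambda$ of $c_w$, the environment $(w,\lambda)$ enables all literals except $\lnot\lambda$. It has index $w$.
\end{itemize}
We claim that $x_1$ is almost-sure winning if and only if $\psi$ is unsatisfiable.

Suppose $\psi$ is unsatisfiable. Every environment enables at least one literal of each variable. The controller plays at random inside room $i$ until it has seen a marker for every variable of block $i$, which happens almost surely, and then moves on. On reaching $y_1$, it has seen the markers of all literals that are true under some total assignment. This assignment falsifies a clause $c_w$. So the marker of $\lnot\lambda$ has been seen for each $\lambda\in c_w$, and the environment does not have index $w$. Playing $w$ wins.

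Suppose that $\alpha=(\alpha_1,\dots,\alpha_g)$ satisfies $\psi$ and that $\sigma$ is almost-sure winning. We build histories $\rho_0,\dots,\rho_g$, where $\rho_i$ ends on arrival in $x_{i+1}$, uses only actions that $\sigma$ plays with positive probability, and uses only markers of literals true under $\alpha$. Let $\rho_0=x_1$. The history $\rho_{i-1}$ uses no marker of room $i$, so it has positive probability in the environment $(i,\alpha_i)$. There $\sigma$ must eventually leave room $i$, which gives $\rho_i$. Let $w$ be the word that the second property of the selector provides after $\rho_g$, and let $\lambda\in c_w$ be true under $\alpha$. The history $\rho_g$ avoids the marker of $\lnot\lambda$, so it is possible in $(w,\lambda)$. Thus $\sigma$ loses there with positive probability, a contradiction.

For (1), take $m=2$, $r=\lceil\sqrt b\,\rceil$ and $d=O(\log N)$, so that $n^2=O(gN)$. For (2), take $m=2b$, $r=1$ and $d=4$, which is valid for large $N$ and gives $n=3g+6$. In both cases $\abs M=2^{N/g}N^{O(1)}$. For any $\eta>0$, either algorithm would solve 3-SAT in time $O(2^{\eta N})$ once $g$ is large enough.
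\end{proof}

\section{Limit-Sure Winning}\label{sec:ls}

In this section $\varphi$ is any prefix-independent objective. A pair $(s,a)$ is now called \emph{$(K,V)$-safe} if $s'\in\LS(K_t,V)$ for each of its transitions $t=(s,a,s')$. Safety is preserved when $K$ shrinks or $V$ grows.

\subsection{Example}

Take states $q,r,\qwin,\qlose$ and environments $1,2,3$. The state $r$ always leads back to $q$. At $q$, the action $a$ moves to $r$ with probability $\frac13$ in environment~$1$ and $\frac23$ in the other two, and otherwise stays in $q$. The action $b$ leads to $\qlose$ in environment~$1$. In environments $2$ and $3$ it moves to $r$ with probability $\frac13$ and $\frac23$ respectively, and otherwise stays in $q$. Finally, for each environment there is an action that leads to $\qwin$ in that environment and to $\qlose$ in the others.

Count a return to $q$ as a win. Then $(q,a)$ is safe for $\{1,2,3\}$ and $(q,b)$ is not. Sampling $(q,a)$ splits the environments into $\{1\}$ and $\{2,3\}$. For the second block $(q,b)$ has become safe, and sampling it separates $2$ from $3$. Each singleton is winning, so the value is~$1$.

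The example shows that a pair must be tested again after each split. Done naively, these repetitions multiply across the levels of the recursion. Avoiding this is the main point of Section~\ref{sec:algo}.

\subsection{Safe Paths and Learning}

The first lemma is essentially in~\cite[Section~4.3]{CDRS25}.

\begin{lemma}\label{lem:absorb}
If $s\in\LS(K,V)$, then $\LS(C,V\cup\{s\})=\LS(C,V)$ for all $C\subseteq K$.
\end{lemma}

\begin{proof}
One inclusion is monotonicity. For the other, play a strategy that wins $\varphi_{V\cup\{s\}}$ with probability at least $1-\epsilon$ in $C$. At the first visit to $s$, switch to one that wins $\varphi_V$ from $s$ with probability at least $1-\epsilon$ in $C$. Then $\varphi_V$ fails with probability at most $2\epsilon$.
\end{proof}

A \emph{safe path} of an instance $(q,K,V)$ is a sequence $s_0a_0\ldots s_ka_k$ with $s_0=q$, in which all pairs $(s_i,a_i)$ are $(K,U)$-safe and all transitions $(s_i,a_i,s_{i+1})$ are common to $K$. The distribution of the last pair of a safe path can be learned at no cost.

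\begin{lemma}\label{lem:learn}
Let $(s,a)$ be the last pair of a safe path of $(q,K,V)$. Then $q\in\LS(K,V)$ if and only if $q\in\LS(C,V)$ for every block $C$ of $K/(s,a)$.
\end{lemma}

\begin{proof}
One direction is monotonicity. For the other, let $s_0a_0\ldots s_ka_k$ be the safe path and fix $\epsilon>0$. By the law of large numbers, there are an integer $L$ and a rule that, for every $e\in K$, names the block of $e$ with probability at least $1-\epsilon$ from $L$ independent samples of $\delta_e(s,a)$. Choose $J$ so that $J$ independent trials with success probability at least $\nu^k$ give at least $L$ successes with probability at least $1-\epsilon$.

The strategy plays up to $J$ rounds. Each round starts in $q$ and has two phases.
\begin{enumerate}[(1)]
\item Play $a_0,a_1,\dots$ while the run follows the path. The phase ends with the first transition $t=(s_i,a_i,s')$ such that $i=k$ or $s'\ne s_{i+1}$. If $i=k$, the round is \emph{successful} and $s'$ is recorded as a sample.
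\item As $(s_i,a_i)$ is $(K,U)$-safe, some strategy wins $\varphi_U$ from $s'$ with probability at least $1-\epsilon/J$ in all environments of $K_t$. Follow it until $q$ is visited, which ends the round. If $s'=q$, the round ends at once.
\end{enumerate}
After $J$ rounds, apply the rule to the first $L$ samples to obtain a block $C$. If there are fewer samples, choose $C$ arbitrarily. Then play from $q$ a strategy that wins $\varphi_V$ with probability at least $1-\epsilon$ in all environments of $C$.

Fix $e\in K$. Whenever phase~(2) starts, $e\in K_t$. If a run stays in phase~(2) forever and violates $\varphi_V$, then its suffix from $s'$ violates $\varphi_U$. Over all rounds, this has probability at most $\epsilon$.

To bound the probability of a wrong block, draw the outcomes of phase~(1) for all $J$ rounds in advance and independently. The run uses the outcomes of the rounds that take place. Each outcome is successful with probability at least $\nu^k$. Given which ones are successful, the samples are independent with law $\delta_e(s,a)$. So the probability that all rounds end and $e\notin C$ is at most $2\epsilon$.

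Finally, the probability that all rounds end, $e\in C$ and $\varphi_V$ fails is at most $\epsilon$. Altogether $\varphi_V$ fails with probability at most $4\epsilon$.
\end{proof}

Let $\Acc(q,K,V)$ be the set of \emph{accessible} pairs, that is, the last pairs of the safe paths of $(q,K,V)$ that avoid $V$. When no accessible pair distinguishes two environments, the instance reduces to an MDP. The proof follows the treatment of non-distinguishing end-components in~\cite[Section~4.3]{CDRS25}.

\begin{lemma}\label{lem:stable}
Let $(q,K,V)$ be an instance, $e\in K$, and $R$ a set of pairs that are all uniform on $K$.
\begin{enumerate}[(1)]
\item If $\Test(e,q,V,R)$ holds, then $q\in\LS(K,V)$.
\item If $R=\Acc(q,K,V)$ and $q\in\LS(K,V)$, then $\Test(e,q,V,R)$ holds.
\end{enumerate}
\end{lemma}

\begin{proof}
Under a fixed strategy, the probability of $\varphi_V\cap\Stay(R,V)$ depends only on the distributions of the pairs of $R$. So it is the same in all environments of $K$, which proves (1).

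For (2), choose $\kappa>0$ such that, whenever $s\notin\LS(C,V)$, every strategy from $s$ violates $\varphi_V$ with probability at least $\kappa$ in some environment of $C$. This is possible because there are finitely many choices of $s$ and $C$. Let $\sigma$ win $\varphi_V$ from $q$ with probability at least $1-\epsilon$ in all environments of $K$.

An \emph{exit} is a sequence $\rho a$ in which $\rho$ is a history from $q$ that is possible in $e$, avoids $V$ and uses only pairs of $R$, and $(\last(\rho),a)\notin R$. Exits define disjoint events, and each has the same probability in all environments of $K$. Their total probability $u$ is that of violating $\Stay(R,V)$.

The last pair of an exit is not $(K,U)$-safe, since otherwise $\rho a$ would be a safe path avoiding $V$. So it has a transition $t=(\last(\rho),a,s)$ with $s\notin\LS(K_t,U)$, and hence $s\notin\LS(K_t,V)$. Therefore, in some environment of $K_t$, the conditional probability of violating $\varphi_V$ after this exit is at least $\nu\kappa$. Summing over all exits and all environments of $K$ gives $u\nu\kappa\le\abs K\epsilon$. Thus $\sigma$ satisfies $\varphi_V\cap\Stay(R,V)$ with probability at least $1-\epsilon-\abs K\epsilon/(\nu\kappa)$, which tends to $1$ as $\epsilon\to0$.
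\end{proof}

\subsection{Characterization and Algorithm}\label{sec:algo}

Lemmas~\ref{lem:learn} and~\ref{lem:stable} characterize limit-sure winning: split the environments along accessible pairs for as long as possible, then solve one MDP per block. The next lemma allows us to compute the accessible pairs along simple histories.

\begin{lemma}\label{lem:acc}
Let $(q,K,V)$ be an instance.
\begin{enumerate}[(1)]
\item $\Acc(q,K,V)\subseteq\Acc(q,C,V)$ for all nonempty $C\subseteq K$.
\item $\Acc(q,K,V)$ is the union, over the $(K,U)$-safe pairs $(q,a)$, of $\{(q,a)\}$ and of the sets $\Acc(s,K,U)$ such that $s\notin U$ and $(q,a,s)$ is common to $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
A safe path for $K$ is a safe path for $C$, which gives (1).

For (2), take a shortest safe path $s_0a_0\ldots s_ka_k$ that avoids $V$ and ends with a given accessible pair. By minimality it does not return to $q$. If $k\ge1$, then $s_1a_1\ldots s_ka_k$ avoids $U$, and it is a safe path of $(s_1,K,U)$ by monotonicity.

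Conversely, let $(q,a)$ be $(K,U)$-safe and let $(q,a,s)$ be common to $K$, with $s\notin U$. Then $s\in\LS(K,U)$. By Lemma~\ref{lem:absorb}, every $(K,U\cup\{s\})$-safe pair is $(K,U)$-safe. So prefixing $qa$ to a safe path of $(s,K,U)$ that avoids $U$ gives a safe path of $(q,K,V)$ that avoids $V$.
\end{proof}

A partition of $K$ is \emph{learnable} for $(q,K,V)$ if it is obtained from $\{K\}$ by finitely many steps, each of which replaces a block $C$ by $C/(s,a)$ for some $(s,a)\in\Acc(q,C,V)$.

\begin{lemma}\label{lem:part}
Let $(q,K,V)$ be an instance.
\begin{enumerate}[(1)]
\item If $P$ is learnable for $(q,K,V)$, then $q\in\LS(K,V)$ if and only if $q\in\LS(C,V)$ for all $C\in P$.
\item If $P$ is learnable for $(q,K,V)$, then its restriction to a nonempty $K'\subseteq K$ is learnable for $(q,K',V)$.
\item If $(q,a)$ is $(K,U)$-safe, $s\notin U$, and $(q,a,s)$ is common to $K$, then every partition learnable for $(s,K,U)$ is learnable for $(q,K,V)$.
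\end{enumerate}
\end{lemma}

\begin{proof}
For (1), apply Lemma~\ref{lem:learn} to each step. For (2), restrict each step to $K'$ and use Lemma~\ref{lem:acc}(1). The hypotheses of (3) also hold for every nonempty $C\subseteq K$, so Lemma~\ref{lem:acc}(2) gives $\Acc(s,C,U)\subseteq\Acc(q,C,V)$. Hence the same steps can be used.
\end{proof}

\myparagraph{Algorithm Overview}
Algorithm~\ref{alg:ls} explores the tree of simple histories from $q_0$. A history $\rho$ stands for the instances $(q,K,V)$ in which $q=\last(\rho)$ and $V$ is the set of the other states of $\rho$. For each $\rho$ the algorithm keeps a partition $B_\rho$ of $E$, which is created as $\{E\}$ at its first use and is only ever refined. A block may carry a \emph{label} $(R,\beta)$, where $R$ is a set of pairs and $\beta$ is a Boolean. New blocks are unlabelled.

When $\rho$ is visited again with fewer environments, the computation resumes from $B_\rho$. This resembles the reuse of inner fixpoints in model checking~\cite{EL86}. The algorithm calls $\Solve(q_0,E)$ and accepts if $\beta$ is true in all the returned blocks.

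\begin{algorithm}[t]
\caption{Limit-sure winning. Here $q=\last(\rho)$, and $V$ is the set of the other states of $\rho$.}\label{alg:ls}
\begin{algorithmic}[1]
\Procedure{Solve}{$\rho,K$}
  \State replace each block $C\in B_\rho$ that meets both $K$ and $E\setminus K$ by $C\cap K$ and $C\setminus K$\label{l:cut}
  \While{$B_\rho$ has an unlabelled block $C\subseteq K$}
     \State $\Examine(\rho,C)$
  \EndWhile
  \State \Return the blocks of $B_\rho$ contained in $K$, with their labels
\EndProcedure
\Statex
\Procedure{Examine}{$\rho,C$}
  \State $R\gets\emptyset$
  \ForAll{$a\in A_q$}
     \State $S\gets\{s\in Q\mid s\text{ does not occur in }\rho\text{ and }C_{(q,a,s)}\ne\emptyset\}$
     \State $P_s\gets\Solve(\rho as,\,C_{(q,a,s)})$ for each $s\in S$
     \If{$\beta$ is true in all blocks of all $P_s$, $s\in S$}\label{l:safe}
        \If{$(q,a)$ is not uniform on $C$}
           \State replace $C$ in $B_\rho$ by the blocks of $C/(q,a)$ and \Return\label{l:split1}
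        \EndIf
        \If{some $P_s$, $s\in S$, has at least two blocks}
           \State replace $C$ in $B_\rho$ by the blocks of $P_s$, without labels, and \Return\label{l:split2}
        \EndIf
        \State add to $R$ the pair $(q,a)$ and the pairs in the labels of all $P_s$, $s\in S$
     \EndIf
  \EndFor
  \State label $C$ with $(R,\Test(e,q,V,R))$, for an arbitrary $e\in C$\label{l:label}
\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:correct}
In a run of Algorithm~\ref{alg:ls}, each call $\Solve(\rho,K)$ terminates and returns a partition that is learnable for $(q,K,V)$. In the label $(R,\beta)$ of each returned block $C$, we have $R=\Acc(q,C,V)$, all pairs of $R$ are uniform on $C$, and $\beta$ is true if and only if $q\in\LS(C,V)$.
\end{lemma}

\begin{proof}
We first note that the arguments are \emph{nested}: if $\Solve(\rho,K)$ is called before $\Solve(\rho,K')$, then $K'\subseteq K$ or $K'\cap K=\emptyset$. Indeed, there is only one call with $\rho=q_0$. If $\rho$ extends $\rho'$ by a transition $t$, then every argument is $C_t$ for a current block $C$ of $B_{\rho'}$, and $B_{\rho'}$ is only refined.

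We proceed by downward induction on the length of $\rho$. Consider a call $\Examine(\rho,C)$. By the induction hypothesis and Lemma~\ref{lem:part}(1), the condition in line~\ref{l:safe} says that $s\in\LS(C_{(q,a,s)},U)$ for all $s\in S$. This holds trivially for $s\notin S$, so the condition says that $(q,a)$ is $(C,U)$-safe. If moreover $(q,a)$ is uniform on $C$, then $S$ is the set of $s\notin U$ such that $(q,a,s)$ is common to $C$, and each $P_s$ is a partition of $C$. There are two outcomes.
\begin{itemize}
\item The block $C$ is split in line~\ref{l:split1} or~\ref{l:split2}. The new blocks form a partition learnable for $(q,C,V)$, by definition in the first case and by Lemma~\ref{lem:part}(3) in the second.
\item Line~\ref{l:label} is reached. Then $R=\Acc(q,C,V)$ by Lemma~\ref{lem:acc}(2). Its pairs are uniform on $C$, by the test on $(q,a)$ and the induction hypothesis. So $\beta$ is correct by Lemma~\ref{lem:stable}.
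\end{itemize}
A correct label depends only on $(q,C,V)$, so it stays correct as long as the block exists. Each call of \Examine{} splits or labels a block, so \Solve{} terminates.

It remains to show that the blocks contained in $K$ after line~\ref{l:cut} form a learnable partition. We use a second induction, on the successive calls with the same $\rho$. Note that a call never separates two environments that both lie outside its argument. So if $K$ is disjoint from all earlier arguments, the partition is $\{K\}$. Otherwise, let $K^-$ be the last earlier argument that meets $K$. By nesting, $K\subseteq K^-$. The partition is then the restriction to $K$ of the one returned for $K^-$, which is learnable by Lemma~\ref{lem:part}(2).
\end{proof}

The same lemmas also give an algorithm for the case of few environments.

\begin{lemma}\label{lem:subsets}
Let $K\subseteq E$ be nonempty. Given $\LS(C,\emptyset)$ for all $C\subsetneq K$, the set $\LS(K,\emptyset)$ can be computed in polynomial time with an oracle for $\Test$.
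\end{lemma}

\begin{proof}
Fix $e\in K$. For $X\subseteq Q$, call a pair \emph{$X$-allowed} if each of its transitions $t=(s,a,s')$ satisfies $s'\in X$ when $K_t=K$, and $s'\in\LS(K_t,\emptyset)$ otherwise. Let $R_X(q)$ be the set of last pairs of the sequences $s_0a_0\ldots s_ka_k$ with $s_0=q$ whose pairs are $X$-allowed and whose transitions are common to $K$. It is computed by a graph search.

Start with $X=\bigcap_{f\in K}\LS(K\setminus\{f\},\emptyset)$. As long as possible, remove from $X$ a state $q$ such that all pairs of $R_X(q)$ are uniform on $K$ and $\Test(e,q,\emptyset,R_X(q))$ fails. We show that the final set is $\LS(K,\emptyset)$.

The inclusion $\LS(K,\emptyset)\subseteq X$ holds initially, and it is preserved. Indeed, let $q\in\LS(K,\emptyset)\subseteq X$. By Lemma~\ref{lem:absorb}, every $(K,\{q\})$-safe pair is $(K,\emptyset)$-safe, hence $X$-allowed. So $\Acc(q,K,\emptyset)\subseteq R_X(q)$. If all pairs of $R_X(q)$ are uniform, the test holds for $\Acc(q,K,\emptyset)$ by Lemma~\ref{lem:stable}(2), and thus for $R_X(q)$. So $q$ is not removed.

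For the final set $X$, we show $X\subseteq\LS(K,V)$ for all $V\subseteq X$ by downward induction on $V$. The case $V=X$ is trivial, and $V=\emptyset$ gives the claim. Let $q\in X\setminus V$. If all pairs of $R_X(q)$ are uniform on $K$, then the test holds, and $q\in\LS(K,\emptyset)$ by Lemma~\ref{lem:stable}(1). Otherwise take a non-uniform pair $(s,a)\in R_X(q)$. By induction $X\subseteq\LS(K,U)$, so $X$-allowed pairs are $(K,U)$-safe. Hence $(s,a)$ ends a safe path of $(q,K,V)$. Each block $C$ of $K/(s,a)$ is a proper subset of $K$, so $q\in\LS(C,\emptyset)\subseteq\LS(C,V)$ by the initial choice of $X$. Lemma~\ref{lem:learn} gives $q\in\LS(K,V)$.
\end{proof}

Let $H$ be the number of simple histories from $q_0$, and let $\ell\le n-1$ be the largest number of transitions in such a history. Then
\[
H\ \le\ \sum_{j=0}^{n-1}m^j\,\frac{(n-1)!}{(n-1-j)!}\ \le\ 3\,(n-1)!\,m^{n-1}.
\]

\begin{theorem}\label{thm:ls}
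The limit-sure problem for MEMDPs with a parity objective can be solved
\begin{enumerate}[(1)]
\item in time $H\cdot\poly(\abs M)$, and thus in time $n!\,m^n\cdot\poly(\abs M)$;
\item in polynomial space and time $(nm+1)^{2\ell}\cdot\poly(\abs M)$;
\item in time $2^{\abs E}\cdot\poly(\abs M)$.
\end{enumerate}
In particular, it is solvable in polynomial time when the number of states is fixed. The same bounds hold for every prefix-independent objective, given an oracle for $\Test$.
\end{theorem}

\begin{proof}
(1) Algorithm~\ref{alg:ls} is correct by Lemmas~\ref{lem:correct} and~\ref{lem:part}(1). In every call $\Solve(\rho,K)$, the set $K$ is nonempty and $\rho$ is possible in all its environments, so $\rho$ is simple. Fix $\rho$. Any two sets that are ever blocks of $B_\rho$ are disjoint or comparable, so there are at most $2\abs E-1$ such sets. Each is examined at most once, because it is then split or labelled, and a label is lost only when its block is split. So there are at most $2\abs EH$ calls of \Examine{} in total. Each makes at most $nm$ calls of \Solve{} and one call of $\Test$. With the partitions stored in a tree indexed by histories, the remaining work per call is polynomial.

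(2) Erase $B_\rho$ whenever a call $\Solve(\rho,K)$ returns. Each call now starts from the partition $\{K\}$ of $K$, so Lemma~\ref{lem:correct} still holds. At most $\ell+1$ calls of \Solve{} are active at a time, so the space is polynomial.

Follow an environment $e$ through one call of \Solve. Whenever its block $C$ is split, some pair that is not uniform on $C$ is uniform on the new block of $e$. For line~\ref{l:split2}, take the pair in the first step that splits $C$ in the derivation of $P_s$. Hence at most $nm+1$ examined blocks contain $e$, and each causes at most $nm$ recursive calls. So at most $(nm+1)^{2j}$ calls at depth $j$ have $e$ in their argument. Summing over $e\in E$ and $j\le\ell$ gives the bound.

(3) Apply Lemma~\ref{lem:subsets} to the subsets of $E$ in order of increasing size.
\end{proof}

\subsection{Lower Bounds}\label{sec:ls-lower}

We now show that the bounds (1) and (3) of Theorem~\ref{thm:ls} cannot be improved under SETH. The reductions adapt several known encodings. Clauses serve as environments in~\cite{vdVJJ23}, and the splitting of variables into large blocks is as in~\cite{PW10}. Permutations are a standard source of $2^{\Omega(n\log n)}$ bounds~\cite{LMS18}, and an assignment is turned into a permutation by guessing multiplicities in~\cite{CFG17}. Encoding assignments by sets of equal size is as in~\cite{CDL16}.

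\begin{theorem}\label{thm:ls-lower}
Assume SETH and let $0<\eta<1$. Limit-sure reachability in MEMDPs cannot be decided
\begin{enumerate}[(1)]
\item in time $f(n)\,m^{(1-\eta)n}\cdot\poly(\abs M)$ for any function $f$, or in time $H^{1-\eta}\cdot\poly(\abs M)$;
\item in time $(n!)^{1-\eta}\,2^{O(n)}\cdot\poly(\abs M)$, even for $m=2$;
\item in time $2^{(1-\eta)\abs E}\cdot\poly(\abs M)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\psi$ be a $k$-CNF formula with $N$ variables, padded with unused variables where needed. In each case we show that the algorithm would decide satisfiability in time $O(2^{(1-\eta')N})$, for some $\eta'>0$ independent of $k$.

\myparagraph{(1) Many actions.}
Split the variables into $g$ blocks of equal size, where $g$ is a constant. The states are $z_1,\dots,z_g$, $\qwin$, and $z_{g+1}=\qlose$, and the play starts in $z_1$. The $m=2^{N/g}$ actions are the assignments of a block, and the environments are the clauses. At $z_i$, an action leads to $\qwin$ if, read as an assignment of block $i$, it makes a literal of the clause true. Otherwise it leads to $z_{i+1}$.

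A satisfying assignment wins surely. If there is none, consider any strategy and take a most likely action at each $z_i$ in turn. These actions falsify some clause, and in that environment the strategy loses with probability at least $m^{-g}$. So the value is $1$ exactly when $\psi$ is satisfiable.

We have $n=g+2$, $H\le(2g+1)m^g$ and $\abs M=mN^{O(1)}$. If the polynomial factor is $\abs M^c$, either running time is at most $m^{(1-\eta)g+2+c}N^{O(1)}$. This is at most $2^{(1-\eta/2)N}N^{O(1)}$ for large $g$.

\myparagraph{(2) Many states.}
Fix a constant $g\ge1/\eta$. Let $r$ be the least integer with $gr\lfloor\log r\rfloor\ge N$, and let $b=\lfloor\log r\rfloor$. Then $grb=N+o(N)$. Arrange the variables in $r$ blocks, each made of $g$ words of $b$ bits, and order the words of $\{0,1\}^b$ lexicographically. We build one MEMDP for every tuple $c=(c_1,\dots,c_g)$ of non-decreasing maps $c_j\colon\{1,\dots,r\}\to\{0,1\}^b$. As $2^b\le r$, there are at most $4^{gr}=2^{o(N)}$ tuples.

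Consider the directed graph with vertices $x_0,\dots,x_r$ and $(j,v)$ for $1\le j\le g$ and $1\le v\le r$. Its edges are
\[
x_{i-1}\to(1,v),\qquad (j,v)\to(j+1,v'),\qquad (g,v)\to x_i
\qquad(1\le i,v,v'\le r,\ 1\le j<g).
\]
A \emph{segment} is a path $x_{i-1},(1,v_1),\dots,(g,v_g),x_{i'}$. It is \emph{regular} if $i'=i$, in which case it assigns the words $c_1(v_1),\dots,c_g(v_g)$ to block $i$. The following sets of edges are \emph{forbidden}:
\begin{itemize}
\item the edge set of each segment that is not regular;
\item for each clause, the union of the edge sets of any choice of regular segments, one for each block that the clause mentions, whose assignments together falsify the clause.
\end{itemize}
There are at most $r^{g+2}+(2N)^kr^{gk}=N^{O(1)}$ forbidden sets. Call a walk from $x_0$ to $x_r$ \emph{good} if no forbidden set is included in its set of edges.

\emph{The formula is satisfiable if and only if there is a good walk for some $c$.} A good walk is a concatenation of regular segments, one for each block, and the assignment it defines falsifies no clause. Conversely, take a satisfying assignment, and let $\alpha_{i,j}$ be the $j$-th word of block $i$. For each $j$, sorting $\alpha_{1,j},\dots,\alpha_{r,j}$ gives a non-decreasing map $c_j$ and a permutation $\pi_j$ with $c_j(\pi_j(i))=\alpha_{i,j}$. Consider the walk whose $i$-th segment is $x_{i-1},(1,\pi_1(i)),\dots,(g,\pi_g(i)),x_i$. It repeats no vertex, so the only segments whose edges it includes are its own $r$ segments. Hence it is good.

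We now define the MEMDP for $c$, which has two actions. List the forbidden sets as $(F_w)_{w\in A^d}$, with repetitions, where $d=O(\log N)$. There is an environment $(w,\gamma)$ of index $w$ for each edge $\gamma\in F_w$. The play starts in $x_0$, and $x_r$ is the state $y_1$ of a selector (Section~\ref{sec:as-lower}). At any other vertex, in environment $(w,\gamma)$, both actions lead to the uniform distribution over $\qwin$ and the vertices reached by an outgoing edge other than $\gamma$.

\emph{The value is $1$ if and only if there is no good walk.} The run almost surely reaches $\qwin$ or $x_r$. If there is no good walk, then on reaching $x_r$ it has used all edges of some $F_w$. So the environment does not have index $w$, and playing $w$ wins. Now suppose there is a good walk, with $L$ edges, and consider any strategy. Take a most likely action at each step along this walk and then in the selector, which gives a word $w$. Some edge $\gamma\in F_w$ is not on the walk. In environment $(w,\gamma)$ the strategy loses with probability at least $(2n)^{-L}2^{-d}$, a bound that does not depend on the strategy.

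Each MEMDP has size $N^{O(1)}$ and $n=(g+1)r+O(\log N)=o(N)$ states. Moreover
\[
\log n!\le n\log n=(1+1/g+o(1))N.
\]
Solving all of them would take time $2^{(1-\eta)(1+1/g)N+o(N)}\le2^{(1-\eta^2)N+o(N)}$.

\myparagraph{(3) Many environments.}
For every $b$ there is $h=b+O(\log b)$ with $\binom h{\lfloor h/2\rfloor}\ge2^b$. Fix $b$ so large that $(1-\eta)h\le(1-\eta/2)b$. Choose distinct sets $S_\alpha\subseteq\{1,\dots,h\}$ of equal size, for $\alpha\in\{0,1\}^b$. Split the variables into $p$ blocks of size $b$. The environments are the pairs $(i,j)$ with $1\le i\le p$ and $1\le j\le h$.

The states are $x_0,\dots,x_p$, a state $x_{i,\alpha}$ for each block $i$ and each $\alpha\in\{0,1\}^b$, and the two absorbing states. The play starts in $x_0$, and there is no choice of action before $x_p$. From $x_{i-1}$, the environment $(i',j)$ moves uniformly to $\qwin$ or to a state $x_{i,\alpha}$ such that $i'\ne i$ or $j\in S_\alpha$. From $x_{i,\alpha}$ the play moves to $x_i$. Thus a history that reaches $x_p$ defines an assignment $(\beta_1,\dots,\beta_p)$, and it is possible exactly in the environments $(i,j)$ with $j\in S_{\beta_i}$.

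At $x_p$ there is an action for each clause and each assignment $(\alpha_i)_{i\in I}$ that falsifies it, where $I$ is the set of blocks that the clause mentions. This action leads to $\qlose$ in the environments $(i,j)$ with $i\in I$ and $j\notin S_{\alpha_i}$, and to $\qwin$ in the others. It wins in all the environments that are still possible if and only if $S_{\beta_i}\subseteq S_{\alpha_i}$ for all $i\in I$, that is, $\beta_i=\alpha_i$ for all $i\in I$.

If $\psi$ is unsatisfiable, such an action always exists and the value is~$1$. If some assignment satisfies $\psi$, then after the corresponding history each action loses in a possible environment. So every strategy loses with probability at least $n^{-p}/m$ in some environment. Since $\abs M=N^{O(1)}$ and $\abs E=hN/b+O(1)$, the running time would be at most $2^{(1-\eta/2)N}N^{O(1)}$.
\end{proof}

\section{The Gap Problem}\label{sec:gap}

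In the gap problem we are given a threshold $0<\alpha<1$ and a precision $\epsilon>0$. The answer must be \textsf{Yes} if some strategy wins with probability at least $\alpha$ in all environments. It must be \textsf{No} if every strategy wins with probability less than $\alpha-\epsilon$ in some environment. Unless $\mathrm P=\mathrm{NP}$, the polynomial bound for a fixed number of states does not extend to this problem. The reduction is a discounted form of min-sum set cover~\cite{FLT04}.

\begin{theorem}\label{thm:gap}
The gap problem for reachability is NP-hard for MEMDPs with three states, even if the transition probabilities and $1/\epsilon$ are written in unary.
\end{theorem}

\begin{proof}
We reduce from the NP-complete problem Exact Cover by 3-Sets~\cite{GJ79}. Given $3k$ elements, $k\ge2$, and a family of sets of three elements, it asks whether $k$ of the sets cover all elements. Let $\gamma=1-1/k$. The states are $q$, $\qwin$ and $\qlose$. The environments are the elements and the actions are the sets. At $q$, the action $S$ leads to $\qwin$ in the environments $e\in S$. In the other environments it stays in $q$ with probability $\gamma$ and otherwise leads to $\qlose$. Let $\alpha=\frac1k\sum_{i=0}^{k-1}\gamma^i$ and $\epsilon=1/(10k^2)$.

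If there is an exact cover, playing its sets in a uniformly random cyclic shift wins with probability $\alpha$ in every environment.

Suppose there is none. A strategy amounts to a distribution on sequences $S_0,S_1,\dots$ of sets, to be played while the state is $q$. Fix a sequence, and let $c_j$ be the number of elements covered by its first $j$ sets. An element first covered by $S_i$ wins with probability $\gamma^i$, so the average winning probability over the environments is
\[
\frac{1-\gamma}{3k}\sum_{j\ge1}\gamma^{j-1}c_j .
\]
We have $c_j\le\min(3j,3k)$, and equality for all $j$ would give the average $\alpha$. Since $c_k\le3k-1$ and $\gamma^{k-1}\ge1/3$, the average is at most $\alpha-1/(9k^2)$. The same bound holds for a distribution on sequences. So every strategy wins with probability less than $\alpha-\epsilon$ in some environment.
\end{proof}

\end{document}
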